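# The Helmholtz equation with $L^p$ data: solutions below $L^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldberg proved that $(-\Delta-1)u=f$ has an $L^2$ solution if $f\in L^p(\mathbb R^n)$, for suitable $p\le\frac{2n+2}{n+5}$, and $\hat f$ vanishes on the unit sphere. We replace $L^2$ by $L^q$ with $q<2$. For $\frac{2n(n+1)}{n^2+6n-3}<p<\frac{2n+2}{n+5}$ we find the exact range of $q$, endpoints included. For $p=1$ the low-frequency part of $u$ lies in $L^q$ for all $q>\frac{4n}{3(n-1)}$, and a new example shows that this threshold is sharp in odd dimensions. We prove corresponding results for Bochner–Riesz multipliers.

## 1. Known and new results

Put $p_*=\frac{2n+2}{n+3}$. For $1\le p\le p_*$, let $X^p$ be the space of $f\in L^p(\mathbb R^n)$ whose Fourier transform vanishes on $\mathbb S^{n-1}$ in the sense of the Stein–Tomas trace. We study the equation
$$(-\Delta-1)u=f,\qquad f\in X^p, \tag{1.1}$$
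and the operators $\widehat{S^{-\alpha}f}=(1-|\xi|^2)_+^{-\alpha}\hat f$.

### Previous work

The resolvent estimates of Kenig, Ruiz and Sogge [8] do not use the vanishing condition. Such estimates can hold only for $q>\frac{2n}{n-1}$. Using the vanishing condition, Goldberg [5] proved the following.

* Equation (1.1) has a solution with $\|u\|_2\lesssim\|f\|_p$ if $n\ge3$, $\max(1,\frac{2n}{n+4})\le p\le\frac{2n+2}{n+5}$ and $(n,p)\ne(4,1)$.
* $S^{-\alpha}:X^p\to L^2$ is bounded for $\frac12\le\alpha<\frac32$ and $p\le\frac{2n+2}{n+1+4\alpha}$, with $(\alpha,p)\neq(\frac12,p_*)$. He also obtained sharp bounds into $L^q$ with $q>2$.

Li, Song, Wang and Wang [9] recently proved the missing $L^2$ endpoint $(\frac12,p_*)$. Stolyarov [10] and Goldberg and Stolyarov [6] studied density in $X^p$ and traces of derivatives of $\hat f$.

For $q<2$, the only earlier statement I know is the closing remark of [5], which suggests interpolating with classical Bochner–Riesz bounds. This gives $S^0:X^1(\mathbb R^2)\to L^q$ for $q>\frac54$, an exponent Goldberg suspected could be lowered. For the low-frequency part of (1.1) with $p=1$, the same interpolation gives $q>\frac{11}6$ if $n=4$, and $q>\frac{2n+4}{n+3}$ if $n\ge5$. It does not reach the line $\frac1p-\frac1q=\frac2{n+1}$ at any $q<2$.

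### New results

Fix $\chi\in C_c^\infty(\mathbb R^n)$ equal to $1$ on $\{|\xi|\le2\}$. Write $u_0=\chi(D)u$ and $u_\infty=u-u_0$.

**Theorem 1.** *Let $n\ge4$ and $1\le p<q<2$, and suppose*
$$\frac1p-\frac1q\ge\frac2{n+1}, \tag{1.2}$$
$$\frac1q<\frac1{2p}+\frac{n-3}{4n}. \tag{1.3}$$
*Then (1.1) has a unique solution $u\in L^q+L^p$, and*
$$\|u_0\|_q+\|(1-\Delta)u_\infty\|_p\lesssim\|f\|_p.$$
*If also $\frac1p-\frac1q\le\frac2n$, with strict inequality when $p=1$, then $\|u\|_q\lesssim\|f\|_p$.*

Some $q<2$ satisfies (1.2) and (1.3) whenever $1\le p<\frac{2n+2}{n+5}$. In the case $(n,p)=(4,1)$, excluded in [5], we get $u\in L^q$ for $\frac{16}9<q<2$.

**Corollary 2.** *Let $n\ge4$ and $\frac{2n(n+1)}{n^2+6n-3}<p<\frac{2n+2}{n+5}$. The solution of (1.1) satisfies $\|u\|_q\lesssim\|f\|_p$ for all $f\in X^p$ if and only if*
$$\frac2{n+1}\le\frac1p-\frac1q\le\frac2n .$$

For $n\ge8$ this covers every $p$ in Goldberg's theorem except $p=\frac{2n+2}{n+5}$, where $q=2$ is already the least possible exponent.

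Condition (1.2) comes from the Knapp example. For $q<2$ there is a second obstruction, so (1.3) cannot simply be omitted.

**Theorem 3.** *Let $n\ge4$ and $1\le p\le q$. Suppose $\|u_0\|_q\lesssim\|(\Delta+1)u\|_p$ for all Schwartz functions $u$. Then (1.2) holds, and*
$$\frac nq\le\frac{n-1}{2p}+\frac{n-1}4\quad(n\text{ odd}),\qquad \frac{n-\frac12}q\le\frac{n-1}{2p}+\frac{n-2}4\quad(n\text{ even}).$$

For $p=1$, Theorem 1 gives $u_0\in L^q$ for $q>\frac{4n}{3(n-1)}$. By Theorem 3, **this threshold is sharp for odd $n$**. For even $n$ it cannot be lowered below $\frac{4n-2}{3n-4}$.

**Theorem 4.** *Let $n\ge2$, $\alpha\ge\frac12$, $1\le p\le p_*$ and $1\le q<2$. Consider the conditions*
$$\text{(a) }\ \alpha\le\frac{n+1}2\Big(\frac1p-\frac1q\Big),\qquad \text{(b) }\ \alpha<\frac{n+3}2-\frac nq,\qquad \text{(c) }\ \alpha<\frac{n+1}4+\frac n{2p}-\frac nq .$$

1. *Conditions (a) and (b) are necessary for $S^{-\alpha}:X^p\to L^q$ to be bounded. Conditions (a), (b) and (c) together are sufficient.*
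2. *If $\alpha\ge\frac{n+1}{n-1}$ or $p\le\frac{2n}{n+5}$, then (a) and (b) are necessary and sufficient.*

*In addition, $S^0:X^1(\mathbb R^2)\to L^q(\mathbb R^2)$ is bounded for $q>\frac{16}{13}$.*

I do not determine the whole region of exponents. A gap remains between Theorems 1 and 3 for $1<p\le\frac{2n(n+1)}{n^2+6n-3}$, and for $p=1$ in even dimensions. The endpoint $q=\frac{4n}{3(n-1)}$ is also left open.

### Method and credit

Treat one coordinate as time. Because of the vanishing condition, each wave packet of $u$ is created by $f$ at one time and destroyed at another. Any $W$ tubes can be split into two families, one with overlap about $W^{1/2}$ or less at the first end, the other at the second end. Refined decoupling turns this into summability of the wave packet coefficients below $\ell^2$ (Section 4). Two recursions between scales then give the global estimates (Sections 5 and 6).

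The one deep input is the refined decoupling theorem of Guth, Iosevich, Ou and Wang [7]. Bush selection goes back to Bourgain [2], and two-ends arguments to Wolff [12]. Wang and Wu [11] combined two-ends estimates with refined decoupling in the restriction problem. The splitting of the variables into two halves in Theorem 3 is in the spirit of Bourgain's examples [3].

Throughout, $\langle x\rangle=1+|x|$ and $d=n-1$. Scales $R\ge1$ and ratios of scales are powers of $2$.

## 2. Reduction to a graph

The following lemma is known [6, 10]. We include a short proof, using the rotation averaging of [10].

**Lemma 5.** *The Schwartz functions in $X^p$ are dense in $X^p$.*

*Proof.* Let $A$ be averaging over $SO(n)$ against a smooth approximate identity. It suffices to approximate $Af$ for $f\in X^p$. Take Schwartz functions $f_j\to f$ in $L^p$. Their traces tend to $0$ in $L^2(\mathbb S^{n-1})$, so the traces $g_j$ of $\widehat{Af_j}$ tend to $0$ in $C^\infty(\mathbb S^{n-1})$. Subtract $\zeta(|\xi|)g_j(\xi/|\xi|)$ from $\widehat{Af_j}$, where $\zeta\in C_c^\infty(0,\infty)$ and $\zeta(1)=1$. These corrections remove the traces and tend to $0$ in the Schwartz class. ∎

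It therefore suffices to prove our multiplier bounds for Schwartz functions in $X^p$. The Hausdorff–Young inequality identifies the Fourier transforms of the limits.

From now on write points as $(x,t)\in\mathbb R^d\times\mathbb R$ and frequencies as $(\xi,\tau)$. Fix a smooth real function $h$ on $\mathbb R^d$, equal to $-\sqrt{1-|\xi|^2}$ near $0$, such that
$$\tfrac12I\le \nabla^2h\le2I,\qquad |\partial^\beta h|\le C_\beta\quad(|\beta|\ge2). \tag{2.1}$$
Put $U(t)=e^{ith(D)}$.

Let $\mathcal S_0$ consist of the Schwartz functions $f$ such that $\hat f$ is supported in $\{|\xi|\le1,\ |\tau-h(\xi)|\le1\}$ and vanishes on $\{\tau=h(\xi)\}$. Each $f\in\mathcal S_0$ can be written
$$f=(\partial_t-ih(D))v, \tag{2.2}$$
where $v$ is Schwartz and has the same Fourier support.

Smooth compactly supported multipliers map $L^p$ to $L^q$ for $p\le q$. Near the south pole,
$$1-|\xi|^2-\tau^2=(\tau-h(\xi))(-\tau-h(\xi)),$$
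and the second factor is smooth and positive. Use a partition of unity and rotations, and absorb smooth factors into $f$. The bounds for $u_0$ and $S^{-\alpha}f$ then reduce to bounds on $\mathcal S_0$ for the multipliers
$$m(\tau-h(\xi)),\qquad m(\lambda)=\lambda^{-1}\ \text{ or }\ m(\lambda)=\lambda_+^{-\alpha}. \tag{2.3}$$

## 3. Wave packets

Choose a real $\eta\in C_c^\infty((-1,1)^d)$ with $\sum_{k\in\mathbb Z^d}\eta(\xi-k)^2=1$. The *frame $(R,t_0)$* consists of the functions
$$\phi_T(x,t)=\frac{R^{d/4}}{(2\pi)^d}\int e^{i[(x-R^{1/2}j)\cdot\xi+(t-t_0)h(\xi)]}\eta(R^{1/2}\xi-k)\,d\xi,$$
indexed by
$$T=(j,k)\in\mathcal T_R=\{(j,k)\in\mathbb Z^{2d}:|k|\le R^{1/2}+\sqrt d\}.$$

A *free wave* is a function $w(t)=U(t)g$, where $g\in L^2(\mathbb R^d)$ has Fourier support in the unit ball. Its coefficients $\langle w(t),\phi_T(t)\rangle$ do not depend on $t$. By Fourier series, $w=\sum_T\langle w,\phi_T\rangle\phi_T$, and the $\phi_T(t)$ satisfy Bessel's inequality with constant $1$.

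Put $x_T(t)=R^{1/2}j-(t-t_0)\nabla h(R^{-1/2}k)$. These lines have bounded speed. Integration by parts gives, for every $L$,
$$|\phi_T(x,t)|\lesssim_L R^{-d/4}\Big\langle\frac{t-t_0}R\Big\rangle^{L}\Big\langle\frac{x-x_T(t)}{R^{1/2}}\Big\rangle^{-L}. \tag{3.1}$$
For $T'=(j',k')$, (2.1) gives
$$\frac{x_T(t)-x_{T'}(t)}{R^{1/2}}=j-j'-\frac{t-t_0}R\,e,\qquad \tfrac12|k-k'|\le|e|\le2|k-k'|, \tag{3.2}$$
with $e$ independent of $t$.

Fix exponents $1\le q\le r\le2$. Tile $\mathbb R^d$ by dyadic cubes $Q$ of side $R$. The *block* $Q$ is the set of $T\in\mathcal T_R$ with $R^{1/2}j\in Q$. It has $O(R^d)$ elements and diameter $O(R^{1/2})$. For a sequence $a$ on $\mathcal T_R$, define
$$[a]_R=R^{\kappa}\Big(\sum_Q\|a\|_{\ell^r(Q)}^q\Big)^{1/q},\qquad \kappa=\frac d2\Big(\frac1r-\frac12\Big)+d\Big(\frac1q-\frac1r\Big).$$
For a free wave $w$, let $[w]_{R,t_0}$ be this norm of its coefficients in the frame $(R,t_0)$.

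**Lemma 6.** *Let $\{\phi_S\}$ and $\{\phi'_T\}$ be the frames $(R,t_0)$ and $(KR,t_1)$, where $K\ge1$ and $|t_0-t_1|\le2KR$. Let $\mathcal M_{ST}=\langle\phi_T',\phi_S\rangle$. Then*
$$[\mathcal Ma]_R\le C[a]_{KR},\qquad [\mathcal M^*b]_{KR}\le CK^{d(\frac1q-\frac12)}[b]_R,$$
*with $C$ independent of $K$ and $R$.*

The matrices $\mathcal M$ and $\mathcal M^*$ convert the coefficients of a free wave from one frame to the other.

*Proof.* Compute the inner product at time $t_0$. By (3.1) and the Fourier supports,
$$|\mathcal M_{ST}|\lesssim_L K^{-d/4}\Big\langle\frac{R^{1/2}j_S-x_T(t_0)}{(KR)^{1/2}}\Big\rangle^{-L}\mathbf 1_{|k_S-K^{-1/2}k_T|\le2\sqrt d}. \tag{3.3}$$
All row and column sums are therefore $O(K^{d/4})$. The $\ell^2$ operator norm is at most $1$ by Bessel's inequality. By interpolation, $\mathcal M$ and $\mathcal M^*$ have $\ell^r$ operator norm $O(K^{\frac d2(\frac1r-\frac12)})$.

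Group both index sets according to cubes of side $KR$. Consider the submatrix belonging to two cubes at distance $\ell KR$, with $\ell$ larger than a suitable constant. The bracket in (3.3) is then $\gtrsim\ell(KR)^{1/2}$, so the row and column sums of this submatrix are $O(\ell^{-d-1})$. By Young's inequality, the bound $O(K^{\frac d2(\frac1r-\frac12)})$ also holds on $\ell^q(\ell^r)$ formed with the $KR$-cubes.

On $\mathcal T_R$, the $\ell^q(\ell^r)$ norm formed with $R$-cubes lies between $1$ and $K^{d(\frac1q-\frac1r)}$ times the norm formed with $KR$-cubes. Inserting the factors $R^\kappa$ and $(KR)^\kappa$ gives both claims. ∎

At scale $1$ the blocks have bounded size, so $[w]_{1,t}\approx\|w(t)\|_q$. Lemma 6 now gives, for free waves,
$$[w]_{R,t_0}\lesssim R^{d(\frac1q-\frac12)}\|w(t)\|_q\qquad(|t-t_0|\le2R), \tag{3.4}$$
$$\|w(t)\|_q\lesssim\langle(t-t_0)/R\rangle^{d/2}[w]_{R,t_0}\qquad(t\in\mathbb R). \tag{3.5}$$
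For (3.5), pass from $(R,t_0)$ to $(KR,t_0)$ with $K\approx\langle(t-t_0)/R\rangle$, and then to $(1,t)$.

For a function $F$ on $\mathbb R^n$, put $a_T(F)=\iint F\overline{\phi_T}\,dx\,dt$. We record two elementary bounds for $p\le q$. If $F$ is supported in $\{|t-t_0|\le2R\}$, then (3.1) gives
$$[a(F)]_R\le C_R\|F\|_p. \tag{3.6}$$
For any $F$ and $\ell>0$, Fubini's theorem gives
$$\Big(\int\|F\|_{L^p(|t-s|\le\ell)}^q\,ds\Big)^{1/q}\le(2\ell)^{1/q}\|F\|_p. \tag{3.7}$$

## 4. The two-ends estimate

Note that $p_*'=2(d+2)/d\le6$. We use refined decoupling [7, Theorem 4.2] in the equivalent form given in [4, Theorem 1.1(a)].

**Theorem A.** *Let $\Sigma$ be the graph, over a fixed ball centred at $0$, of a function satisfying (2.1) whose gradient vanishes at $0$. For each $\varepsilon>0$ there is $\delta\in(0,\varepsilon)$ with the following property.*

*Cover the $\rho^{-1}$-neighbourhood of $\Sigma$ with bounded overlap by boxes $\theta$ of dimensions about $\rho^{-1/2}\times\dots\times\rho^{-1/2}\times\rho^{-1}$. For each $\theta$, take boundedly overlapping tubes normal to $\theta$, of radius $\rho^{1/2+\delta}$ and length about $\rho$. For $T$ in a set of such tubes, let $F_T$ be a wave packet with Fourier support in $\theta(T)$ which decays rapidly away from $T$. Let $Y$ be a union of $\rho^{1/2}$-cubes in a ball of radius $O(\rho)$, each meeting at most $M$ tubes of the set. Then*
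$$\Big\|\sum_TF_T\Big\|_{L^{p_*'}(Y)}\lesssim_\varepsilon\rho^\varepsilon M^{\frac1{d+2}}\Big(\sum_T\|F_T\|_{p_*'}^{p_*'}\Big)^{1/p_*'}.$$

As usual, the constant is uniform over this class of surfaces, which is preserved by parabolic rescaling.

To reach equality in (1.2), we need a loss that depends on the number of tubes instead of the scale. Fix a frame $(R,t_0)$ and write
$$T[B]=\{(x,t):|x-x_T(t)|\le BR^{1/2}\}.$$

**Lemma 7.** *Let $1\le p\le p_*$, $0<\varepsilon<\frac1{10d}$ and $A,M,W\ge1$. Let $J\subset[t_0-AR,t_0+AR]$ be an interval. Suppose $\mathbb T\subset\mathcal T_R$ has at most $W$ elements and diameter at most $AR^{1/2}$. Suppose each point of $\mathbb R^d\times J$ lies in at most $M$ tubes $T[W^\varepsilon]$, $T\in\mathbb T$. If $|c_T|=1$, then*
$$\Big\|\sum_{T\in\mathbb T}c_T\phi_T\Big\|_{L^{p'}(\mathbb R^d\times J)}\lesssim_{A,\varepsilon}R^{\frac{d+2}{2p'}-\frac d4}\,M^{1-\frac{2d+2}{dp'}}\,W^{\frac1{p'}+\varepsilon}.$$

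*Proof.* By the triangle inequality we may assume $W$ is large. Measure $x$ in units of $R^{1/2}$ and $t$ in units of $R$, and multiply the packets by $R^{d/4}$. This removes the power of $R$.

By (3.1), the parts of the packets outside their tubes $T[W^\varepsilon]$ contribute $O(1)$ in total to every Lebesgue norm on $\mathbb R^d\times J$. The case $p'=\infty$ follows. By Hölder's inequality it remains to treat $p'=p_*'$, where the exponent of $M$ is $\frac1{d+2}$.

Join $T,T'\in\mathbb T$ when $|T-T'|\le W^{10}$, and call the connected components *clusters*. Suppose $T$ and $T'$ lie in different clusters and their tubes meet over $J$. By (3.2), $|k-k'|\gtrsim W^{10}$, and the tubes meet for a time $O(W^{\varepsilon-10})$.

The set of points lying in tubes from two different clusters therefore has measure $O(W^{2+(d+1)\varepsilon-10})$. The sum of the packets is $O(W)$ everywhere and $p_*'\le6$, so this set contributes $O(1)$. Elsewhere only one cluster is present, apart from tails. With all norms taken over $\mathbb R^d\times J$, we obtain
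$$\Big\|\sum_{\mathbb T}c_T\phi_T\Big\|_{p_*'}^{p_*'}\lesssim1+\sum_{\text{clusters }\mathcal C}\Big\|\sum_{\mathcal C}c_T\phi_T\Big\|_{p_*'}^{p_*'}. \tag{4.1}$$

A cluster $\mathcal C$ has diameter at most $AN$, where $N=\min(W^{11},R^{1/2})$. Choose $T_0=(j_0,k_0)\in\mathcal C$ and put $\xi_0=R^{-1/2}k_0$. In terms of the original variables, make the parabolic rescaling
$$\xi=\xi_0+NR^{-1/2}\zeta,\qquad \tilde x=NR^{-1/2}(x-x_{T_0}(t)),\qquad\tilde t=N^2(t-t_0)/R.$$
The new phase function is
$$\tilde h(\zeta)=RN^{-2}\big[h(\xi)-h(\xi_0)-\nabla h(\xi_0)\cdot(\xi-\xi_0)\big].$$
It satisfies (2.1) because $N\le R^{1/2}$.

Put $\rho=N^2\le W^{22}$. Multiply by a Schwartz function of $\tilde t/\rho$ which has Fourier support in $[-1,1]$ and modulus at least $1$ on $[-A,A]$. The packets of $\mathcal C$ become wave packets at scale $\rho$, concentrated in a ball of radius $O(\rho)$.

Apply Theorem A with $\varepsilon/(100d)$ in place of $\varepsilon$. Let $Y$ be the union of the $\rho^{1/2}$-cubes which meet both the image of $\mathbb R^d\times J$ and the image of some $T[W^\varepsilon]$, $T\in\mathcal C$. Discard cubes outside a large constant multiple of that ball; the packets are negligible there. Since $\rho^\delta\ll W^\varepsilon$, each cube of $Y$ meets at most $M$ tubes of radius $\rho^{1/2+\delta}$. To make parallel tubes overlap boundedly, split $\mathcal C$ into $O(\rho^{d\delta})$ subfamilies. In the units of (4.1), we get
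$$\Big\|\sum_{\mathcal C}c_T\phi_T\Big\|_{p_*'}\lesssim W^\varepsilon M^{\frac1{d+2}}(\#\mathcal C)^{1/p_*'}.$$
Insert this in (4.1). ∎

Call a pair $(p,\gamma)$ *admissible*, for the given $q$ and $r$, if $1\le p\le\min(q,p_*)$ and
$$\frac1r\le\frac12+\frac1{dp'},\qquad \gamma\le\frac{n+1}{2p}+\frac d{2r}-\frac nq, \tag{4.2}$$
with at least one of the two inequalities strict.

Extend sequences on $\mathcal T_R$ by zero, and put
$$a_T^*=\sum_{\omega\in\mathbb Z^{2d}}\langle\omega\rangle^{-L}|a_{T+\omega}|.$$

**Proposition 8.** *Let $(p_1,\gamma_1)$ and $(p_2,\gamma_2)$ be admissible, and let $L$ be large in terms of the exponents. Let $J_1,J_2\subset[t_0-AR,t_0+AR]$ be intervals at distance at least $R/A$. If $F_i$ is supported in $\mathbb R^d\times J_i$, then*
$$\big[\min\big(a(F_1)^*,a(F_2)^*\big)\big]_R\lesssim_A R^{-1/q}\sum_{i=1}^2R^{1-\gamma_i}\|F_i\|_{p_i}.$$

*Proof.* Put $b_i=R^{\frac{d+2}{2p_i'}-\frac d4}\|F_i\|_{p_i}$. By (3.1), $|a_T(F_i)|\lesssim b_i$.

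Fix a block $Q$. Let $\lambda_W$ be the $W$-th largest value of the minimum on $Q$, and let $\mathbb T$ be a set of $W$ indices giving the $W$ largest values. We claim that
$$\lambda_W\lesssim\sum_ib_i\,W^{-\frac12-\frac1{dp_i'}+(2d+1)\varepsilon} \tag{4.3}$$
for small $\varepsilon>0$, provided $L\ge2d+1/\varepsilon$.

*Splitting the tubes.* By (3.2), there is $B=C_AW^\varepsilon$ such that $(T+\omega)[W^\varepsilon]\subset T[B]$ over $J_1\cup J_2$ whenever $|\omega|\le W^\varepsilon$.

As long as some point over $J_2$ lies in more than $W^{1/2}$ of the remaining tubes $T[B]$, remove this bush of tubes from $\mathbb T$. There are at most $W^{1/2}$ steps. Let $\mathbb T_1$ consist of the removed indices and $\mathbb T_2$ of the others.

Each point over $J_2$ lies in at most $W^{1/2}$ tubes of $\mathbb T_2$. By (3.2) and the separation of the intervals, a point over $J_1$ and a point over $J_2$ lie in $O(B^{2d})$ common tubes. So each point over $J_1$ lies in $O(B^{2d})$ tubes of each bush. Thus, for both $i$, the tubes $T[B]$ with $T\in\mathbb T_i$ have overlap $O(W^{1/2+2d\varepsilon})$ over $J_i$.

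*Proof of (4.3).* Choose $i$ with $\#\mathbb T_i\ge W/2$. Then
$$\tfrac12W\lambda_W\le\sum_\omega\langle\omega\rangle^{-L}\sum_{T\in(\mathbb T_i+\omega)\cap\mathcal T_R}|a_T(F_i)|.$$
The terms with $|\omega|>W^\varepsilon$ total $O(b_iW^{1-\varepsilon(L-2d)})=O(b_i)$. For the other terms, write the inner sum as $\iint F_i\,\overline{\sum c_T\phi_T}$ with $|c_T|=1$. Hölder's inequality and Lemma 7 bound it by
$$Cb_i\,\big(W^{\frac12+2d\varepsilon}\big)^{1-\frac{2d+2}{dp_i'}}W^{\frac1{p_i'}+\varepsilon}\le Cb_i\,W^{\frac12-\frac1{dp_i'}+(2d+1)\varepsilon}.$$
This proves (4.3).

Take the $\ell^r$ norm of (4.3) over $W\lesssim R^d$. If the first inequality in (4.2) is strict for $p_i$, the $i$-th term contributes $O(b_i)$ for small $\varepsilon$. Otherwise it contributes $O(R^{C\varepsilon}b_i)$, and the second inequality in (4.2) is strict. We have
$$\kappa+\frac{d+2}{2p'}-\frac d4=1-\frac1q-\Big(\frac{n+1}{2p}+\frac d{2r}-\frac nq\Big).$$
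So in both cases, for small $\varepsilon$, the asserted bound holds for the contribution of the single block $Q$.

*Summing the blocks.* Let $F_{i,Q'}$ be the restriction of $F_i$ to $Q'\times\mathbb R$, and let $b_{i,Q'}$ be the corresponding value of $b_i$. Apply the single-block bound to the sums of the $F_{i,Q'}$ with $\operatorname{dist}(Q,Q')\le C_AR$.

Suppose instead that $\operatorname{dist}(Q,Q')=\ell R$ with $\ell>C_A$, and let $T$ lie in the block $Q$. For each $\omega$, either $|\omega|\gtrsim\ell R^{1/2}$, or the line $x_{T+\omega}(t)$ stays at distance $\gtrsim\ell R$ from $Q'$ for $t\in J_i$. Hence
$$a(F_{i,Q'})_T^*\lesssim(\ell R^{1/2})^{2d-L}b_{i,Q'}.$$
For large $L$, the $\ell^r(Q)$ norm of this sequence is $O(\ell^{-d-1}b_{i,Q'})$. Now take the $\ell^q$ norm in $Q$. Young's inequality and $p_i\le q$ finish the proof. ∎

For given $p\le\min(q,p_*)$, we will usually choose
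$$\frac1r=\min\Big(\frac1q,\ \frac12+\frac1{dp'}\Big). \tag{4.4}$$
Then $(p,\gamma)$ is admissible whenever
$$\gamma<\Gamma(p,q):=\min\Big(\frac{n+1}2\Big(\frac1p-\frac1q\Big),\ \frac{n+1}4+\frac n{2p}-\frac nq\Big). \tag{4.5}$$

## 5. The Helmholtz estimate with strict inequalities

**Proposition 9.** *Let $1\le p<q<2$ and $\Gamma(p,q)>1$. If $f\in\mathcal S_0$ and $v$ is given by (2.2), then $\|v\|_q\lesssim\|f\|_p$.*

*Proof.* The hypothesis implies $p<p_*$. Choose $r$ by (4.4), and choose $\gamma>1$ with $(p,\gamma)$ admissible.

In a given frame put $c_T(t)=\langle v(t),\phi_T(t)\rangle$. By (2.2),
$$c_T(t_2)-c_T(t_1)=a_T(f\mathbf 1_{[t_1,t_2]}), \tag{5.1}$$
where the indicator acts in the time variable. Define
$$N_R(s)=\max_{t_0\in\{s-R,\,s+2R\}}\big[\min(|c(s)|,|c(s+R)|)\big]_R,\qquad\mathcal N_R=\|N_R\|_{L^q(\mathbb R)},$$
with $c$ computed in the frame $(R,t_0)$. We claim that for $K\ge2$,
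$$\mathcal N_R\le C_0\,\mathcal N_{KR}+C_KR^{1-\gamma}\|f\|_p, \tag{5.2}$$
where $C_0$ does not depend on $K$.

Fix $s$ and one of the two values of $t_0$. Let $R'=KR$, and let $c'$ denote coefficients in the frame $(R',s)$. Then $c=\mathcal Mc'$, with $\mathcal M$ as in Lemma 6. Put
$$g^\pm=\min\big(|c'(s\pm R')|,\,|c'(s\pm2R')|\big).$$
The two choices of $t_0$ in the definition of $N_{R'}$ give
$$[g^-]_{R'}\le N_{R'}(s-2R'),\qquad[g^+]_{R'}\le N_{R'}(s+R').$$
For $i=1,2$, let $a^{-,i}=a(f\mathbf 1_{[s-iR',s]})$ and $a^{+,i}=a(f\mathbf 1_{[s+R,s+iR']})$, computed in the frame $(R',s)$. By (5.1) we can write
$$c'(s)=y^-+z^-,\qquad c'(s+R)=y^++z^+,$$
with $|y^\pm|\le g^\pm$ and $|z^\pm|\le|a^{\pm,1}|+|a^{\pm,2}|$. Therefore
$$\min(|c(s)|,|c(s+R)|)\le|\mathcal My^-|+|\mathcal My^+|+\min(|\mathcal Mz^-|,|\mathcal Mz^+|).$$
Lemma 6 gives $[\mathcal My^\pm]_R\le C[g^\pm]_{R'}$, with $C$ independent of $K$.

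For the last term, assign to each $S\in\mathcal T_R$ an index $\pi S\in\mathcal T_{R'}$ with
$$|k_{\pi S}-K^{1/2}k_S|\le C_K,\qquad|x_{\pi S}(t_0)-R^{1/2}j_S|\le C_KR^{1/2}.$$
The map $\pi$ is $O_K(1)$-to-one and moves spatial positions by $O_K(R)$. Hence $[b\circ\pi]_R\le C_K[b]_{R'}$ for every sequence $b$. By (3.2) and (3.3), $|\mathcal M_{ST}|\le C_K\langle T-\pi S\rangle^{-L}$, so
$$|\mathcal Mz^\pm|\le C_K\sum_i(a^{\pm,i})^*\circ\pi .$$
Apply Proposition 8 at scale $R'$ to the intervals $[s-2R',s]$ and $[s+R,s+2R']$, with $A=K$. We obtain
$$N_R(s)\le C\big(N_{R'}(s-2R')+N_{R'}(s+R')\big)+C_KR^{1-\gamma-1/q}\|f\|_{L^p(|t-s|\le2R')}.$$
Taking $L^q$ norms in $s$ and using (3.7) proves (5.2).

By (3.4), $N_R(s)\lesssim R^{d/2}\min(\|v(s)\|_q,\|v(s+R)\|_q)$. Since $v$ is Schwartz, $\mathcal N_R$ decays faster than any power of $R$. Choose $K$ with $C_0K^{1-\gamma}\le\frac12$ and iterate (5.2) from $R=1$. The remainder $C_0^j\mathcal N_{K^j}$ tends to zero, so $\mathcal N_1\lesssim\|f\|_p$.

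Finally, (3.5), (5.1) and (3.6) give
$$\|v(s)\|_q\lesssim N_1(s)+\|f\|_{L^p(s\le t\le s+1)}.$$
Take the $L^q$ norm in $s$ and use (3.7). ∎

## 6. A recursion without loss

The factor $C_0$ in (5.2) prevents that argument from reaching $\gamma=1$. We now use averaged increments of the solution, for which the recursion has small coefficients.

Let $\Lambda(t)=(1-|t|)_+$. For $f\in\mathcal S_0$, define free waves and their total size by
$$w_{R,s}(t)=\int\Lambda\Big(\frac{t'-s}R\Big)U(t-t')f(t')\,dt',\qquad \mathcal D_R=\Big(\int[w_{R,s}]_{R,s}^q\,ds\Big)^{1/q}.$$
In any frame, the coefficients of $w_{R,s}$ are $a_T(\Lambda(\frac{\cdot-s}R)f)$. Put $\sigma=\frac{n+1}2-\frac nq$.

**Proposition 10.** *Let $(p_1,\gamma_1)$ and $(p_2,\gamma_2)$ be admissible, with $1-\frac1r<\gamma_i<1+\sigma$. Then, for all $f\in\mathcal S_0$ and all $R$,*
$$\mathcal D_R\lesssim E_R:=\inf_{f=f_1+f_2}\ \sum_{i=1}^2R^{1-\gamma_i}\|f_i\|_{p_i}.$$
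*The functions $f_i\in L^{p_i}$ need not satisfy any Fourier condition.*

*Proof.* We first show that for $K,H\ge8$ and $R\ge H$,
$$\mathcal D_R\le CK^{-1/r}\mathcal D_{KR}+C_KH^{-\sigma}\mathcal D_{R/H}+C_{K,H}E_R. \tag{6.1}$$

Fix $s$ and work in the frame $(KR,s)$. Let $x_j$, $y_i$ and $z$ be the coefficient sequences of
$$w_{R/H,\,s+jR/H}\ \ (|j|\le HK),\qquad w_{R,\,s+iR}\ \ (|i|\le K/2),\qquad w_{KR,\,s},$$
respectively. Piecewise linear interpolation gives
$$y_i=\sum_j\Lambda\Big(\frac jH-i\Big)x_j,\qquad z=\sum_j\Lambda\Big(\frac j{HK}\Big)x_j .$$

*A pointwise inequality.* Fix an index $T$ and suppress it from the notation. Put
$$\mu=\max_{|j-j'|\ge3}\min(|x_j|,|x_{j'}|).$$
Let $j_0$ maximize $|x_j|$, and let $X=\sum_{|j-j_0|\le2}x_j$. Every $x_j$ outside this sum has modulus at most $\mu$.

If $|j_0/H-i|\ge2$, it follows that $|y_i|\le2H\mu$. There are at most four other values of $i$. For these, the Lipschitz bound for $\Lambda$ gives
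$$|y_i|\le|X|+CH^{-1}|x_{j_0}|+2H\mu .$$
If such an $i$ exists, then $|j_0|/(HK)\le\frac34$, so $\Lambda(j_0/(HK))\ge\frac14$. The formula for $z$ then gives
$$|X|\le4|z|+CH^{-1}|x_{j_0}|+CHK\mu.$$
In all cases,
$$\Big(\sum_i|y_i|^r\Big)^{1/r}\le C|z|+CH^{-1}\Big(\sum_j|x_j|^r\Big)^{1/r}+C_{K,H}\,\mu .$$

*Taking norms.* Take the $\ell^r$ norm over $T$ in a block. Use Hölder's inequality in $i$ and the inclusion $\ell^q\subset\ell^r$ in $j$. Then take the $\ell^q$ norm over blocks. This gives
$$\Big(\sum_i[y_i]_{KR}^q\Big)^{1/q}\le CK^{\frac1q-\frac1r}\Big([z]_{KR}+H^{-1}\Big(\sum_j[x_j]_{KR}^q\Big)^{1/q}\Big)+C_{K,H}[\mu]_{KR}. \tag{6.2}$$
By Lemma 6,
$$[w_{R,s+iR}]_{R,s+iR}\le C[y_i]_{KR},$$
$$[x_j]_{KR}\le C(HK)^{d(\frac1q-\frac12)}[w_{R/H,s+jR/H}]_{R/H,s+jR/H}.$$

If $|j-j'|\ge3$, the time cutoffs defining $x_j$ and $x_{j'}$ have supports at distance at least $R/H$. Write $f=f_1+f_2$. Then $\mu$ is bounded by a sum of $O_{K,H}(1)$ minima, to each of which Proposition 8 applies with $A=HK$. Hence
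$$[\mu]_{KR}\le C_{K,H}\sum_{i=1}^2R^{1-\gamma_i-1/q}\|f_i\|_{L^{p_i}(|t-s|\le2KR)}.$$
Take the $L^q$ norm of (6.2) in $s$ and use (3.7):
$$K^{\frac1q}\mathcal D_R\le CK^{\frac1q-\frac1r}\Big(\mathcal D_{KR}+H^{-1}(HK)^{\frac1q+d(\frac1q-\frac12)}\mathcal D_{R/H}\Big)+C_{K,H}E_R.$$
Since $-1+\frac1q+d(\frac1q-\frac12)=-\sigma$, this is (6.1).

*Solving the recursion.* We may assume $f\ne0$. Let $\gamma_-\le\gamma_+$ be the two numbers $\gamma_i$. Then
$$E_{KR}\le K^{1-\gamma_-}E_R,\qquad E_{R/H}\le H^{\gamma_+-1}E_R,\qquad E_R\ge R^{1-\gamma_+}E_1>0.$$
By (2.2) and integration by parts,
$$w_{R,s}(t)=-\frac1R\int\Lambda'\Big(\frac{t'-s}R\Big)U(t-t')v(t')\,dt'.$$
So (3.4) gives $\mathcal D_R\lesssim R^{-\sigma}\int\|v(t)\|_q\,dt$. Since $\gamma_+<1+\sigma$, the quantity $\Theta=\sup_R\mathcal D_R/E_R$ is finite. This is the only place in the proof where the vanishing condition is used.

For $R<H$, (3.6) and (3.7) give $\mathcal D_R\le C_HE_R$. Together with (6.1), this yields
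$$\Theta\le\big(CK^{1-\frac1r-\gamma_-}+C_KH^{\gamma_+-1-\sigma}\big)\Theta+C_{K,H}.$$
Both exponents are negative. Choose first $K$ and then $H$ so that the bracket is at most $\frac12$. Then $\Theta\le2C_{K,H}$, independently of $f$. ∎

Now let $m$ be one of the functions in (2.3). It is positively homogeneous of degree $-\alpha$, and we assume $0\le\alpha<2$. Choose a smooth $\beta$ supported in $\{\frac12\le|\lambda|\le2\}$ with $\sum_{R\ge1}\beta(R\lambda)=1$ for $0<|\lambda|\le1$. For $f\in\mathcal S_0$, put
$$\widehat{P_Rf}=m(\lambda)\beta(R\lambda)\hat f,\qquad \widehat{Pf}=m(\lambda)\hat f,\qquad\lambda=\tau-h(\xi).$$
Since $m(\lambda)\hat f$ is integrable, $\sum_RP_Rf$ converges uniformly to $Pf$.

The function $\hat\Lambda(\lambda)=(\sin(\lambda/2)/(\lambda/2))^2$ is positive on $[-2,2]$. So $\hat\psi=m\beta/\hat\Lambda$ defines a Schwartz function $\psi$. Comparing Fourier multipliers shows that
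$$P_Rf(t)=R^{\alpha-2}\int\psi\Big(\frac{t-s}R\Big)w_{R,s}(t)\,ds .$$
By (3.5) and Young's inequality, $\|P_Rf\|_q\lesssim R^{\alpha-1}\mathcal D_R$. Under the hypotheses of Proposition 10 we therefore have
$$\|P_Rf\|_q\lesssim\inf_{f=f_1+f_2}\sum_iR^{\alpha-\gamma_i}\|f_i\|_{p_i}. \tag{6.3}$$

**Proposition 11.** *Let $\alpha\ge\frac12$ and $1\le p<q<2$ satisfy (a), (b) and (c) of Theorem 4. Then $\|Pf\|_q\lesssim\|f\|_p$ on $\mathcal S_0$.*

*Proof.* Condition (a) implies $p<p_*$, and (b) says that $\alpha<1+\sigma$.

Suppose first that (a) is strict. Choose $r$ by (4.4), and choose $\gamma$ with $\alpha<\gamma<\min(\Gamma(p,q),1+\sigma)$. Then $\gamma>\frac12\ge1-\frac1r$. Apply (6.3) with both pairs equal to $(p,\gamma)$, and sum the geometric series.

Now suppose $\alpha=\nu(\frac1p-\frac1q)$, where $\nu=\frac{n+1}2$. Condition (c) is then equivalent to $\frac1q<\frac12+\frac1{dp'}$. In particular $p>1$. Also $1-\frac1q<\alpha<1+\sigma$.

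These conditions are open. We can therefore choose $p_1<p<p_2$ and $q_1<q<q_2<2$ so that, for $l=1,2$, Proposition 10 applies with $(q,r)$ replaced by $(q_l,q_l)$ and with $\gamma_i=\nu(\frac1{p_i}-\frac1{q_l})$. Then (6.3) reads
$$\|P_Rf\|_{q_l}\lesssim R^{\nu(\frac1{q_l}-\frac1q)}e_R,\qquad e_R=\inf_{f=f_1+f_2}\sum_iR^{\nu(\frac1p-\frac1{p_i})}\|f_i\|_{p_i}.$$

We use the discrete $K$- and $J$-descriptions of real interpolation [1, Chapters 3 and 5]. The numbers $e_R$ are the weighted values of the $K$-functional along a geometric sequence for $L^p=(L^{p_1},L^{p_2})_{\theta,p}$. Hence $\|e\|_{\ell^p}\lesssim\|f\|_p$. The two bounds for $P_Rf$ say that its weighted $J$-functional for $L^q=(L^{q_1},L^{q_2})_{\vartheta,q}$ is $O(e_R)$. Hence
$$\Big\|\sum_RP_Rf\Big\|_q\lesssim\|e\|_{\ell^q}\le\|e\|_{\ell^p}\lesssim\|f\|_p. \qquad∎$$

## 7. Proofs of Theorems 1 and 4 and Corollary 2

**The Knapp example.** As in [5], let $\hat f$ be a nonnegative bump on a box of dimensions about $\delta\times\dots\times\delta\times\delta^2$, lying inside the unit ball at distance about $\delta^2$ from the sphere. Then
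$$\|f\|_p\approx\delta^{(n+1)/p'},\qquad\|S^{-\alpha}f\|_q\gtrsim\delta^{(n+1)/q'-2\alpha}.$$
Letting $\delta\to0$ shows that (a) is necessary. With $\alpha=1$, it shows that (1.2) is necessary for the bound on $u$ or on $u_0$.

**Proof of Theorem 1.** Condition (1.3) is (c) with $\alpha=1$. If (1.2) is strict, then $\Gamma(p,q)>1$, and Proposition 9 applies. If equality holds in (1.2), then (1.3) gives
$$\frac1q<\frac2{n+1}+\frac{n-3}{2n}<\frac{n+1}{2n}.$$
This is (b) with $\alpha=1$, so Proposition 11 applies with $m(\lambda)=\lambda^{-1}$. In both cases, Section 2 gives $\|u_0\|_q\lesssim\|f\|_p$, where $\hat u=\hat f/(|\cdot|^2-1)$.

The multiplier taking $f$ to $(1-\Delta)u_\infty$ is $1-\chi$ plus a smooth symbol of order $-2$. It is therefore the Fourier transform of a finite measure, and $\|(1-\Delta)u_\infty\|_p\lesssim\|f\|_p$. The last assertion of the theorem follows by Sobolev embedding. The solution is unique because the Fourier transform of an element of $L^q+L^p$ is a function. ∎

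**Proof of Corollary 2.** Define $q_0$ by $\frac1{q_0}=\frac1p-\frac2{n+1}$. The assumptions on $p$ say exactly that $q_0<2$ and that $(p,q_0)$ satisfies (1.3). They also imply $p>1$.

Theorem 1 and Bernstein's inequality bound $u_0$ in $L^q$ for all $q\ge q_0$. Sobolev embedding bounds $u_\infty$ when $0\le\frac1p-\frac1q\le\frac2n$. Necessity follows from the Knapp example, and from $u(x)=\varphi(Nx)$ with $\varphi$ Schwartz and $N\to\infty$. ∎

**Proof of Theorem 4.** Sufficiency follows from Proposition 11 and Section 2, and (a) is necessary by the Knapp example.

For (b), take $\hat f=(1-|\cdot|^2)\chi$. If $\alpha<2$, then $S^{-\alpha}f$ is the Bochner–Riesz kernel of index $1-\alpha$. It oscillates with amplitude comparable to $|x|^{\alpha-(n+3)/2}$ at infinity, so it lies in $L^q$ only if (b) holds. If $\alpha\ge2$, its prescribed Fourier transform is not locally integrable. This proves part 1.

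If $p\le\frac{2n}{n+5}$, then (b) implies (c) directly. In general, (a) and (b) give
$$\frac{n+1}4+\frac n{2p}-\frac nq\ \ge\ \frac{n+1}4+\frac{n\alpha}{n+1}-\frac n{2q}\ >\ \alpha+\frac12\Big(\frac{n-1}{n+1}\alpha-1\Big).$$
So (c) follows when $\alpha\ge\frac{n+1}{n-1}$. This proves part 2.

Finally, let $n=2$, $\alpha=0$, $p=1$, $r=2$ and $\frac85<q_0<2$. Every $\gamma$ with $\frac12<\gamma<\frac74-\frac2{q_0}$ satisfies the hypotheses of Proposition 10 for the exponent $q_0$. So (6.3) gives
$$\|P_Rf\|_{q_0}\lesssim R^{-1/2}\|f\|_1 .$$
The standard kernel estimate for a dyadic Bochner–Riesz piece in the plane gives $\|P_Rf\|_1\lesssim R^{1/2}\|f\|_1$. By Hölder's inequality, the norms $\|P_Rf\|_q$ decay geometrically when $\frac1{q_0}\le\frac1q<\frac12(1+\frac1{q_0})$. Let $q_0\downarrow\frac85$, and use Bernstein's inequality for larger $q$. This gives every $q>\frac{16}{13}$. ∎

## 8. Proof of Theorem 3

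Condition (1.2) was proved above. Let $u$ be Schwartz and $f=(\Delta+1)u$. By hypothesis and the high-frequency bound, $\|u_0\|_q+\|u_\infty\|_p\lesssim\|f\|_p$. Suppose $|u|\ge a$ on a set $\Omega$ with $|\Omega|\ge1$. Integrating over $\Omega$ and using Hölder's inequality with $p\le q$, we get
$$a\,|\Omega|^{1/q}\lesssim\|f\|_p. \tag{8.1}$$
We construct a wave that is emitted near one coordinate subspace and absorbed near the complementary one.

Write $\mathbb R^n=\mathbb R^k\times\mathbb R^l$, with $k=\lceil n/2\rceil$ and $l=\lfloor n/2\rfloor$. Let $\rho$ and $s$ be the radial variables in the two factors. Hankel functions give radial solutions of $(\Delta+1)G=0$ on $\mathbb R^m\setminus\{0\}$ of the form
$$G_m^\pm(\rho)=\rho^{-\frac{m-1}2}e^{\pm i\rho}b_m^\pm(\rho).$$
Here $b_m^\pm(\rho)\to1$ as $\rho\to\infty$, and $|\partial^jb_m^\pm(\rho)|\lesssim_j\rho^{-j}$ for $\rho\ge\frac12$.

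Let $R$ be large and let $g\ge0$ be smooth and supported in $(\frac\pi6,\frac\pi3)$. Let $\zeta$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put
$$w=\int g(\theta)e^{iR\cos\theta}\,G_k^-(\rho\cos\theta)\,G_l^+(s\sin\theta)\,d\theta,\qquad u=\zeta(\rho)\zeta(s)\,w .$$
Then $(\Delta+1)w=0$ where $\rho,s>0$. So $f$ is supported where $\rho,s\ge1$ and $\min(\rho,s)\le2$, and there $|f|\lesssim|w|+|\nabla w|$.

For $\rho,s\ge1$, the function $w$ and its first radial derivatives have the form $\rho^{-\frac{k-1}2}s^{-\frac{l-1}2}I$, where
$$I=\int g(\theta)\,b(\rho,s,\theta)\,e^{i\Phi(\theta)}\,d\theta,\qquad\Phi(\theta)=(R-\rho)\cos\theta+s\sin\theta .$$
The amplitude $b$ and all its $\theta$-derivatives are uniformly bounded. For $w$ itself, $b$ tends to a positive function of $\theta$ as $\rho,s\to\infty$. If $\rho+s\ge10R$, then $|\Phi'|\gtrsim\rho+s$ on the support of $g$. Integration by parts shows that $u$ is Schwartz.

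**Odd $n$.** Here $k-1=l=\frac{n-1}2$. Take $g$ independent of $R$, with $g(\frac\pi4)>0$. Write $(R-\rho,s)=\ell(\cos\theta_0,\sin\theta_0)$ with $0<\theta_0<\pi$, so that $\Phi=\ell\cos(\theta-\theta_0)$. Then $|I|\lesssim\langle\ell\rangle^{-1/2}$, and $I$ decays rapidly in $\ell$ unless $\frac\pi8<\theta_0<\frac{3\pi}8$.

On $\{1\le s\le2\}$, this gives $|I|\lesssim_L\langle R-\rho\rangle^{-L}$. On $\{1\le\rho\le2\}$, it gives $|I|\lesssim R^{-1/2}$ for $R/10\le s\le10R$, and $|I|\lesssim_L(R+s)^{-L}$ otherwise. Therefore
$$\|f\|_p\lesssim R^{(k-1)(\frac1p-\frac12)}+R^{l(\frac1p-\frac12)}\approx R^{\frac{n-1}{2p}-\frac{n-1}4}.$$

Where $\theta_0$ is close to $\frac\pi4$ and $R/4\le\ell\le R/2$, stationary phase gives $|u|\gtrsim R^{-(n-1)/2}$. This set has measure comparable to $R^n$. Letting $R\to\infty$ in (8.1) gives
$$\frac nq\le\frac{n-1}{2p}+\frac{n-1}4.$$

**Even $n$.** Here $k=l=\frac n2$. Take $g(\theta)=R^{1/2}g_0(R^{1/2}(\theta-\frac\pi4))$, where $g_0\ge0$ is a fixed nonzero bump supported in $[-\frac1{10},\frac1{10}]$. Substitute $\theta=\frac\pi4+R^{-1/2}\vartheta$. For $\rho+s\le10R$,
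$$\Phi=\Phi(\tfrac\pi4)+\vartheta\,\frac{\rho+s-R}{\sqrt{2R}}+O(\vartheta^2),$$
and the remainder has bounded $\vartheta$-derivatives. Integration by parts gives
$$|I|\lesssim_L\big\langle R^{-1/2}(\rho+s-R)\big\rangle^{-L}.$$
The same bound holds for $\rho+s\ge10R$, by the lower bound for $|\Phi'|$. Therefore
$$\|f\|_p\lesssim R^{-\frac{k-1}2}R^{(k-\frac12)/p}=R^{\frac{n-1}{2p}-\frac{n-2}4}.$$

Where $|\rho+s-R|\le R^{1/2}$ and $\rho,s\ge R/3$, the phase varies by less than $\frac12$ on the support of $g$. So $|u|\gtrsim R^{-(n-2)/2}$ there. This set has measure comparable to $R^{n-1/2}$, and (8.1) gives
$$\frac{n-\frac12}q\le\frac{n-1}{2p}+\frac{n-2}4. \qquad∎$$
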